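\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}
\title{{\bf On the enumeration of plane curves of any genus with tangency conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\beginproof}{\emph{Proof:} }
\newcommand{\qed}{\hfill $\Box$\smallskip}

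\begin{document}
\maketitle
\begin{abstract}
Let $D\subset\bP^2$ be a smooth curve of degree $\delta\ge 3$. How many irreducible curves of degree $d$ and genus $g$ have given contacts with $D$, of orders at most $r$, and pass through the appropriate number of general points? We assume this number is at least $g+2$. If $\delta(1-1/r)<3$, we show that the answer is a relative Gromov-Witten invariant in every genus. If $\delta(1-1/r)=3$, curves on a K3 surface also contribute to the invariants. We show that one change of the degree variable removes their contribution for all genera and contact conditions at once. If $\delta(1-1/r)\ge3$, the answer depends on $D$ and not only on $\delta$. The first two statements come from a theorem about any surface $X$ on which $-K_X-(1-1/r)D$ is nef.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Gromov-Witten invariant solves an enumerative problem only once we know which curves it counts. For rational plane curves through $3d-1$ points this is easy to decide, and the outcome is Kontsevich's recursion. It is much harder when the curves must also have prescribed contacts with a smooth plane curve $D$. The corresponding relative invariants can be computed for every $D$, in genus $0$ by Gathmann \cite{Ga1} and in all genera by Maulik and Pandharipande \cite{MP}. However, they receive contributions from multiple covers, from reducible curves, and from curves inside $D$.

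The enumerative problem was solved in all genera by Caporaso and Harris \cite{CH} when $D$ is a line, and by Vakil \cite{Va} when $D$ is a conic. Cadman \cite{Ca} posed it for rational curves and arbitrary $D$. He used the square root stack of the plane to solve it for simple tangencies with a cubic, and Cadman and Chen \cite{CC} extended the solution to higher contacts. For $D$ of larger degree, Gathmann \cite{Ga2} counted five-fold tangent conics by subtracting the contribution of double covers of bitangents. We know of no result for $\deg D\ge4$ which applies to curves of every degree, even in genus $0$.

We work in the following setting. Let $X$ be a smooth projective surface and let $D\subset X$ be a smooth curve with no rational component. It may be disconnected or empty. Fix $r\ge1$. For a curve class $\beta$ and nonnegative integers $b=(b_1,\ldots,b_r)$ with $\sum mb_m=D\cdot\beta$, put
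$$w=-(K_X+D)\cdot\beta+\sum b_m,\qquad e=g-1+w.$$
Let $N_g(\beta,b)$ be the number of integral curves of class $\beta$ and geometric genus $g$ through $e$ general points, whose normalization meets $D$ with multiplicity $m$ at exactly $b_m$ points. Let $R_g(\beta,b)$ be the relative Gromov-Witten invariant defined by the same conditions. Form the series
$$\bN(q,x,y)=\sum_{w\ge3}N_g(\beta,b)\,q^\beta x_1^{b_1}\cdots x_{r-1}^{b_{r-1}}\frac{y^e}{e!},$$
and define $\bR(q,x,y)$ in the same way from $R_g(\beta,b)$. The exponents determine $b_r$ and $g$.

\begin{theorem}
\label{th:main}
Suppose that $A=-K_X-(1-1/r)D$ is nef. Then there is a series
$$\Psi=\sum_{\gamma}\sum_{h\ge0}\psi_{\gamma,h}\,q^\gamma\frac{y^h}{h!},\qquad \psi_{\gamma,h}\in N^1(X)_\bQ,$$
where $\gamma$ runs over the nonzero effective classes with $A\cdot\gamma=0$, such that $\bR$ is obtained from $\bN$ by the substitution
$$q^\beta\longmapsto q^\beta\exp(\beta\cdot\Psi).$$
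In particular, if $A$ is ample then $N_g(\beta,b)=R_g(\beta,b)$ whenever $w\ge3$. The curves counted by $\bN$ are smooth along $D$ and have only ordinary multiple points, which are nodes if $w\ge4$.
\end{theorem}

The same $\Psi$ serves for every genus and every contact condition. For the plane we obtain the following. Here $w=3d-\sum(m-1)b_m$.

\begin{theorem}
\label{th:plane}
Let $D\subset\bP^2$ be a smooth curve of degree $\delta\ge3$.
\begin{enumerate}
\item If $\delta(1-1/r)<3$, then $\bN=\bR$.
\item If $\delta(1-1/r)=3$, there is a series $Z\in 1+q\,\bQ[[q,y]]$ such that
$$\bR(q,x,y)=\bN(qZ(q,y),x,y).$$
\item If $\delta(1-1/r)\ge3$, then $\bN$ is not the same for all smooth curves of degree $\delta$.
\end{enumerate}
\end{theorem}

Part 1 covers all contacts with a cubic, contacts of order at most $3$ with a quartic, and simple tangencies with a quintic. For quartics and quintics the condition $w\ge3$ is automatic once $d\ge7$. By part 3, these are the only cases in which a formula independent of $D$ can exist. Part 2 covers $(\delta,r)=(4,4)$ and $(6,2)$, where the $r$-fold cover of the plane branched along $D$ is a K3 surface. For a general sextic we find
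$$Z=1+(324+60y+2y^2)q^2+O(q^3).$$
For every smooth sextic, the counts with six transverse intersections determine all the others by a formula which does not involve $D$ (Corollary \ref{th:sextic}).

Some cases remain open. We give no formula when $\delta(1-1/r)>3$ or $w\le2$. We treat contacts at specified points of $D$ only in genus $0$. We define $\Psi$ by local virtual counts and do not evaluate it in closed form.

The simplest nontrivial case of Theorem \ref{th:main} is $X=\mathbb{F}_2$, $D=\emptyset$. There $\Psi=\Delta\log(1+q^\Delta)$, where $\Delta$ is the $(-2)$-curve, by the formula of Abramovich and Bertram \cite{AB,Gr,Va}. The substitution also resembles Givental's mirror map for nef anticanonical classes \cite{Gi}. The class $A$ is the anticanonical class of the $r$th root stack used in \cite{Ca,CC}, and the weights of section \ref{sec:review} come from Riemann-Roch on twisted curves. That double covers produce families of tangent curves of excess dimension is known; see \cite{Pe} and the references there.

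In section \ref{sec:def}, we use the dimension bound of \cite{CH,Va} to show that every map contributing to $\bR$ is a free curve with trees of $A$-degree zero attached. For a sextic, these trees come from curves of all degrees and genera on the K3 surface, and we have no control of their singularities or multiplicities. Section \ref{sec:tails} gets around this. We show that a tree cannot be smoothed into the curve carrying it. A monodromy argument then shows that its contribution is independent of that curve and of the other trees. Section \ref{sec:main} derives Theorem \ref{th:main}, and section \ref{sec:plane} treats the plane.

\smallskip
\noindent{\bf Notation and Conventions}

We work over $\bC$, and curve classes are taken modulo numerical equivalence. We write $K=K_X$ and $b!=\prod b_m!$. In sections \ref{sec:def}--\ref{sec:main}, $A$ is nef and every marking has contact order at most $r$.

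\section{Deforming morphisms with contact conditions}
\label{sec:def}

\subsection{Review of logarithmic stable maps}
\label{sec:review}

We use the stable logarithmic maps to $(X,D)$ of \cite{Ch,AC,GS}, and call them log maps. Their underlying maps are stable. Consider log maps of genus $g$ and class $\beta$, with $b_m$ labelled markings of contact order $m$ and with $n$ \emph{interior} markings, of contact order $0$. They form a proper Deligne-Mumford stack with a virtual class of dimension $e+n$.

Take $n=e$ and fix general points $P_1,\ldots,P_e\in X$. A \emph{solution} is a log map sending the $i$th interior marking to $P_i$ for every $i$. The stack of solutions has a virtual class of dimension $0$, whose degree is $b!\,R_g(\beta,b)$. By \cite{AMW}, this agrees with the relative invariant of \cite{Li}. We use three standard facts.

\begin{enumerate}
\item[(L1)] Let $C_v$ be the normalized components of the source of a log map $f$, with genera $g_v$ and classes $\beta_v$. Each special point $p\in C_v$ has a contact order $c_p\in\bZ$. It is the prescribed order at a marking, it is opposite on the two branches of a node, and it is $0$ if $f(p)\notin D$. We have $\sum_{p\in C_v}c_p=D\cdot\beta_v$. If $f(C_v)\not\subset D$, then $f^*D=\sum c_pp$ on $C_v$.
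\item[(L2)] In a family over a disc with parameter $s$, take a component of the total space which does not map into $D$. Near each point of its special fiber, an equation of $D$ pulls back to a unit times $s^\ell u^c$. Here $u$ is a coordinate along a branch through the point, and $c$ is the contact order of that branch.
\item[(L3)] A log map with a separating node mapping to $X\setminus D$ is the same as two log maps, each with an additional interior marking, whose images agree. The virtual class obeys the usual splitting axiom at such a node. Adding an interior marking away from $D$ pulls back the virtual class. The proofs are those of \cite{Be}, since the log structure of $X$ is trivial there; see \cite[\S5]{ACGS} for general nodes.
\end{enumerate}

Define the \emph{weight} of $C_v$ to be the integer
\begin{equation}
\label{eq:weight}
w_v=-(K+D)\cdot\beta_v+\sum_{p\in C_v}\left\lceil\frac{c_p}{r}\right\rceil
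=A\cdot\beta_v+\sum_{p\in C_v}\left(\left\lceil\frac{c_p}{r}\right\rceil-\frac{c_p}{r}\right).
\end{equation}
It is nonnegative because $A$ is nef. We call $C_v$ \emph{neutral} if $w_v=0$. In that case all its contact orders are divisible by $r$.

Let $\mu$ be the number of nodes whose contact order is divisible by $r$, and let $\mu'$ be the number of other nodes. The two branches of a node add $0$ to $\sum\lceil c_p/r\rceil$ in the first case and $1$ in the second. Since $g-1=\sum(g_v-1)+\mu+\mu'$, we get
\begin{equation}
\label{eq:count}
\sum_v w_v=w+\mu',\qquad e=\sum_v(g_v-1+w_v)+\mu.
\end{equation}

\subsection{Maps from smooth curves}

Let $\bk\subset\bC$ be a countable algebraically closed field over which $X$ and $D$ are defined. We take the $P_i$ to be independent generic points of $X$ over $\bk$; this gives the same counts as general points. For a set of indices $I$, let $\bk_I$ be the algebraic closure of the field generated over $\bk$ by the $P_i$, $i\in I$.

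The next lemma is a form of the analysis in \cite[\S2]{CH} and \cite[\S3]{Va}. Let $Y\not\subset D$ be an integral curve with normalization $\nu:\tilde Y\to X$. Let $V$ be the smallest $\bk$-subvariety of the Hilbert scheme containing $[Y]$. Put $\Sigma=(\nu^*D)_\red$ and
$$\sN=\omega_{\tilde Y}(\Sigma)\otimes\nu^*\sO(-K-D).$$
We write $d\nu:T_{\tilde Y}(-\Sigma)\to\nu^*T_X(-\log D)$ for the logarithmic differential.

\begin{lemma}
\label{th:smooth}
\begin{enumerate}
\item There is a natural injection $T_{[Y]}V\to H^0(\sN)$.
\item Let $I=\{i:P_i\in Y\}$. Then $|I|\le\dim V$. If equality holds, then $Y$ is defined over $\bk_I$, and the $P_i$, $i\in I$, are independent generic points of $Y$. Moreover $Y$ is a generic member of $V$ over $\bk_J$ for every $J$ disjoint from $I$.
\item Suppose that $T_{[Y]}V=H^0(\sN)$, that $\sN$ is globally generated, and that $Y$ is generic over $\bk_J$. Then $d\nu$ is nowhere zero, and $Y$ contains no point defined over $\bk_J$. If $\Gamma$ is a reduced curve defined over $\bk_J$ with no component in $D$, then $\nu^*\Gamma$ is reduced.
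\item If in addition $\sN$ is very ample, then $Y$ is smooth along $D$ and has only ordinary multiple points. They are nodes if $\sN$ separates any three points.
\end{enumerate}
\end{lemma}

\beginproof After an \'etale base change near $[Y]$, the members of $V$ are normalized by a smooth family, in which $\Sigma$ is a union of disjoint sections. Lift a tangent vector of $V$ locally to a vector field tangent to these sections. Its image is a local section $\xi$ of $\nu^*T_X(-\log D)$, well defined modulo the image of $d\nu$. So $\eta=\xi\wedge d\nu$ is a global section of $\sN$. At a general point of $Y$ it is the normal displacement. This proves 1.

The field generated by $[Y]$ and the $P_i$, $i\in I$, has transcendence degree at least $2|I|$ and at most $\dim V+|I|$. This proves 2.

Now let $p\in\tilde Y$ move with $Y$. If $p\notin\Sigma$, then $\eta(p)=\xi(p)\wedge d\nu(p)$, where $\xi(p)$ is the velocity of $\nu(p)$. At a contact of order $c$, choose coordinates in which $D=\{z_2=0\}$ and the family is $(z_1,z_2)=(z(t),t^c)$. Then $\eta=c\,\dot z(t)\,dt/t$.

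Since $Y$ is generic, any special behaviour of $Y$ persists in $V$. If $d\nu(p)=0$, or if $\nu(p)$ is a fixed point, the formulas give $\eta(p)=0$ for all $\eta$. This contradicts global generation. Global generation also makes the map from the total space of the family to $X$ smooth away from $D$. So $\nu^*\Gamma$ is reduced by generic smoothness, which proves 3.

A singular branch on $D$, two branches meeting on $D$, or two tangent branches would each give a linear relation on the restriction of $\eta$ to a subscheme of length two. A triple point would give one on a subscheme of length three. This proves 4.\qed

Return to a log map $f$. If $C_v$ is not contracted, let $a_v$ be the number of points $P_i$ on $f(C_v)$. Otherwise put $a_v=0$. If $f(C_v)\not\subset D$, put
$$\sL_v=\sO\Big(\sum\lceil c_p/r\rceil\,p\Big)\otimes f^*\sO(-K-D),\qquad \sN_v=\omega_{C_v}\otimes\sL_v.$$
The degree of $\sL_v$ is $w_v$.

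\begin{lemma}
\label{th:component}
We have $a_v\le g_v-1+w_v$ if $w_v>0$, and $a_v\le g_v$ if $w_v=0$. Suppose that equality holds and that $C_v$ is not contracted. Then $Y=f(C_v)$ is not in $D$, we have $\dim V=a_v$, and pullback identifies $T_{[Y]}V$ with $H^0(\sN_v)$. If moreover $w_v=0$, then $\sL_v$ is trivial.
\end{lemma}

\beginproof The bounds are clear for a contracted component. They are strict for a component covering a component of $D$, since then $a_v=0<g_v$. In the remaining case, logarithmic forms pull back to logarithmic forms, so $H^0(\sN)$ injects into $H^0(\sN_v)$. Hence $a_v\le\dim V\le h^0(\sN_v)$. Now apply Riemann-Roch.\qed

\subsection{Maps from nodal curves}

\begin{lemma}
\label{th:inequality}
If some component is not neutral, then $\sum a_v\le e$. Otherwise $\sum a_v\le e+1$. Equality forces equality in Lemma \ref{th:component} for every $v$, together with the following.

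In the first case, each connected component of the union of the neutral components is a tree attached to the rest at one node, and the nodes on neutral components are the only ones with contact order divisible by $r$. In the second case, the dual graph is a tree.
\end{lemma}

\beginproof Let $z$ be the number of neutral components. Lemma \ref{th:component} and equation \ref{eq:count} give $\sum a_v\le e-\mu+z$. Every node on a neutral component is counted by $\mu$. Since the dual graph is connected, there are at least $z$ such nodes in the first case and at least $z-1$ in the second. Equality means what is stated.\qed

\begin{definition}
\label{th:tail}
A \emph{tail} through a finite set $I$ is a log map of genus $|I|$ and class $\gamma\ne0$, with $A\cdot\gamma=0$, having the following markings: $D\cdot\gamma/r$ markings of contact order $r$, an interior marking mapping to $P_i$ for each $i\in I$, and one more interior marking, called the \emph{root}.
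\end{definition}

\begin{lemma}
\label{th:tail_structure}
\begin{enumerate}
\item The dual graph of a tail is a tree. All its components are neutral, and the contracted ones are rational. If $C_v$ is not contracted, it does not map into $D$ and $\sL_v$ is trivial.
\item Suppose that the root does not map to any $P_i$. Then each $C_v$ carries $g_v$ of the markings indexed by $I$, and no nonzero holomorphic differential on $C_v$ vanishes at all of them.
\item Fix a finite set $J$ and a bound on the degree. The union of the images of all tails through subsets of $J$ is a curve $\Gamma_J$ (possibly empty) defined over $\bk_J$.
\end{enumerate}
\end{lemma}

\beginproof A tail has $w=0$, so $\sum a_v\ge|I|=e+1$. Thus equality holds in the second case of Lemma \ref{th:inequality}, which gives 1.

Each $P_i$, $i\in I$, lies on the image of exactly one noncontracted component. A contracted subtree mapping to $P_i$ would be attached at one point and carry one marking, contrary to stability. So the marking lies on the noncontracted component. By Lemma \ref{th:smooth}(2), the $g_v$ markings on $C_v$ impose independent conditions on $H^0(\sN_v)=H^0(\omega_{C_v})$. This proves 2.

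The images of noncontracted components form a constructible subset of the Hilbert scheme. All its points are defined over the countable field $\bk_J$, by Lemma \ref{th:smooth}(2). So it is finite.\qed

Call a log map \emph{free} if its source is smooth and does not map into $D$, its logarithmic differential is nowhere zero, and $w\ge3$. Its logarithmic normal bundle has degree $2g-2+w$. So its deformations are unobstructed, and evaluation at an interior point away from $D$ is smooth.

\begin{theorem}
\label{th:structure}
Let $w\ge3$. Every solution consists of a free log map $C_0\to X$, birational onto its image, together with tails glued by their roots to distinct points of $C_0$ away from $D$. The curve $C_0$ has weight $w$ and passes through $g(C_0)-1+w$ of the points $P_i$. Its image satisfies all the hypotheses of Lemma \ref{th:smooth}(3) and (4), where $J$ indexes the remaining points.
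\end{theorem}

\beginproof For a solution, $\sum a_v\ge e$, and some component is not neutral by equation \ref{eq:count}. So equality holds in the first case of Lemma \ref{th:inequality}. In particular, each $P_i$ lies on the image of exactly one noncontracted component, and no noncontracted component maps into $D$.

The components which are not neutral are connected to each other by the $\mu'$ nodes of contact order not divisible by $r$. So there are at most $\mu'+1$ of them. Their weights add up to $w+\mu'$, so one of them, say $C_0$, has $w_0\ge2$. It is not contracted, since $a_0>0$.

The bundle $\sN_0$ has degree at least $2g_0$, so it is globally generated. All its sections are pulled back from the bundle $\sN$ on the normalization of $f(C_0)$. Hence $\sN_0$ is the pullback of $\sN$, and $\sN$ is globally generated. Comparing poles shows that $c_p\le r$ for all $p\in C_0$.

The other noncontracted components have images defined over $\bk_J$. By Lemma \ref{th:smooth}(3), none of them meets $f(C_0)$ at a point of $D$. The $\mu'$ nodes above all map to $D$. It follows that every other component which is not neutral is contracted, and so has weight $1$ by equality in Lemma \ref{th:component}. Therefore $w_0\ge w\ge3$, and $\sN_0$ is very ample. So $C_0$ maps birationally onto its image, which is smooth along $D$.

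Let $p\in C_0$ map to $D$. We claim that $p$ is a marking. If not, the connected component $T$ of $f^{-1}(D)$ containing $p$ is a contracted curve which meets the rest of the source only at $p$. Let it have arithmetic genus $h$ and carry $n$ markings, necessarily of positive contact order. Their orders add up to $c_p$, so $n\ge1$. Delete $T$ and mark $p$ with order $c_p\le r$. This lowers $e$ by $h+n-1$ and does not change $\sum a_v$. The proof of Lemma \ref{th:inequality} uses only (L1), so it applies to the result and gives $h=0$ and $n=1$. Then $T$ is unstable, which proves the claim.

So all other components are neutral. They form trees attached to $C_0$ away from $D$, the curve $C_0$ has no nodes, and $w_0=w$. By stability, no tree is contracted, and the marking mapping to $P_i$ lies on the noncontracted component through $P_i$. The genus of each tree equals its number of interior markings, since $a_v=g_v$ on it. So the trees are tails.\qed

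\section{Intersection numbers attached to tails}
\label{sec:tails}

Fix $J$ and a bound on the degree, and let $\Gamma=\Gamma_J$, with irreducible components $\Gamma_j$. All tails in this section pass through subsets of $J$ and satisfy the bound. An \emph{attaching point} of a log map $f$ is a smooth unmarked point $x$ of the source at which $f^*\Gamma$ has a simple zero, such that $f(x)$ is neither on $D$ nor one of the $P_i$, $i\in J$.

\subsection{Tails cannot be smoothed}

When $T$ is immersed and lies on a K3 surface, the next statement reflects the familiar obstruction coming from the holomorphic $2$-form. Here $T$ may have ramified, repeated or contracted components, so a first order argument is not enough. Compare \cite[\S3]{Ga2} for a related statement about double covers of lines.

\begin{proposition}
\label{th:rigid}
Consider a family of log maps over a disc. Suppose that the special fiber is obtained by gluing a tail $T$ through $I$ to an attaching point $x$ of a log map $C\to X$. Suppose also that the markings indexed by $I$ map to the $P_i$ throughout the family. Then the node at $x$ is not smoothed.
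\end{proposition}

\beginproof Suppose that it is smoothed. Let $S$ be the component of the normalized total space containing the branch of $C$ at $x$, and let $F:S\to X$ be the map. Its image is not contained in $D\cup\Gamma$. The part $T'$ of $T$ lying in $S$ is a subtree containing the component $C_1$ which carries the root. We work in a neighborhood of $T'$.

Each node of the special fiber of $S$ has a local equation $uu'=s^\kappa$. For a component $C_v$ of $T'$, let $\ell_v$ be the sum of the exponents $\kappa$ along the path from $C$ to $C_v$. Let $j_v$ be the multiplicity of $F^*\Gamma$ along $C_v$. We will show that $j_1>\ell_1$. This is a contradiction, because the branch of $C$ at $x$ then meets $F^*\Gamma$ with multiplicity at least $j_1/\ell_1>1$.

\emph{Step 1: the Jacobian.} All contact orders on $T$ are divisible by $r$. So by (L2), after replacing $s$ by $s^r$ we have $F^*D=rE$ for an effective Cartier divisor $E$. Put $\sL=F^*\sO(-K-D)\otimes\sO(E)$. Its restriction to a noncontracted $C_v$ is $\sL_v$. On a contracted $C_v\cong\bP^1$ it has degree $0$. So by Lemma \ref{th:tail_structure}, $\sL$ is trivial on every component of $T'$.

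If a prime divisor has multiplicity $n>0$ in $F^*D$, then the Jacobian of $F$ vanishes along it to order at least $n-1\ge n-n/r$. Dividing the Jacobian by an equation of $(r-1)E$ therefore gives a regular section $\sigma$ of $\omega\otimes\sL$, where $\omega$ is the relative dualizing sheaf of $S$. Let $Q$ be the union of the sections of $S$ given by markings indexed by $I$. These sections are contracted by $F$ and miss $E$, so $\sigma$ vanishes on $Q$.

\emph{Step 2: $\sigma$ vanishes along $C_v$ to order at least $\ell_v$.} Take a node $uu'=s^\kappa$, and let $T''\subset T'$ be the subtree beyond it. We first check that
$$H^0(T'',\omega\otimes\sL(-Q))=0.$$
On a leaf of $T''$, a section is a differential with at most one simple pole. So it is holomorphic, and it vanishes by Lemma \ref{th:tail_structure}(2). It then has no pole on the other branch of the adjacent node, and we can remove the leaves one at a time.

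The divisor $\kappa T''$ is Cartier. If $u$ is the coordinate on the branch nearer to $C$, it is defined by $u$ at the chosen node and by $s^\kappa$ elsewhere. Its structure sheaf is filtered by the powers of $s$, with quotients $\sO_{T''}$. So every section of $\omega\otimes\sL(-Q)$ near $T''$ vanishes on $\kappa T''$. Apply this to $\sigma$ at $x$, divide by $s^\kappa$, and continue outward. This proves the claim.

\emph{Step 3: noncontracted components.} Put $\varphi_v=j_v-\ell_v$. A noncontracted $C_v$ covers a component of $\Gamma$ and is not contained in $E$. At its general point, the Jacobian vanishes to order exactly $j_v-1$. So Step 2 gives $\varphi_v\ge1$. This finishes the proof if $C_1$ is not contracted.

\emph{Step 4: contracted components.} Otherwise, let $G$ be the maximal connected contracted subcurve of $T'$ containing $C_1$. It maps to the image of $x$, so it carries no markings. By stability, each $C_v\subset G$ has at least two nodes of $T$ leading away from $C$. Suppose that $n'$ of them are smoothed and $n''$ are not.

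Beyond a node which is not smoothed lies a family of tails, whose images are in $\Gamma$. So the section of $S$ defined by that node is contained in $F^*\Gamma$. Since $F^*\Gamma\cdot C_v=0$, we get
$$\sum_{v'}\frac{j_{v'}-j_v}{\kappa_{vv'}}\le-n'',\qquad \sum_{v'}\frac{\ell_{v'}-\ell_v}{\kappa_{vv'}}=n'-1.$$
Here $v'$ runs over the neighbors of $v$ in the special fiber of $S$, and we set $j=\ell=\varphi=0$ on $C$. Subtracting gives
$$\sum_{v'}\frac{\varphi_{v'}-\varphi_v}{\kappa_{vv'}}\le1-n'-n''<0.$$
So every component of $G$ has a neighbor with smaller $\varphi$. The neighbors of $G$ are $C$, where $\varphi=0$, and noncontracted components, where $\varphi\ge1$. Hence $\varphi>0$ on $G$, and in particular $\varphi_1>0$.\qed

\subsection{The multiplicity of a tail}

The \emph{type} $\tau$ of a tail consists of its class $\gamma$, the set $I$, and the set of labels of its contact markings. Tails of type $\tau$ form a proper stack $\sT(\tau)$, which maps to $X$ by evaluation at the root.

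Let $B$ be the stack of log maps, with some fixed discrete data, which are unobstructed and have no component or node mapping into $D$. It is smooth of the expected dimension. Let $B_n\to B$ be the \'etale stack of choices of distinct attaching points $x_1,\ldots,x_n$. Given types $\tau_1,\ldots,\tau_n$ with disjoint sets $I$ and disjoint labels, put
$$U=B_n\times_{X^n}\prod\sT(\tau_i).$$
It is proper over $B_n$.

Let $M$ be the stack of log maps with the discrete data of the glued curves, in which the interior markings coming from the tails map to their points $P_i$. Each tail has $w=0$, and its genus equals its number of point conditions. So the virtual dimension of $M$ is $\dim B$.

Gluing defines a morphism $U\to M$. By Proposition \ref{th:rigid}, the $n$ new nodes persist along every curve germ in $M$ which starts at a glued map. The tails then remain tails, so the $x_i$ remain on $\Gamma$. Hence $U_\red\to M_\red$ is \'etale. Pull back the virtual class of $M$ to $U$, and push it forward to $B_n$. The result has the form $\rho\,[B_n]$ for a locally constant function $\rho$ with rational values. We write
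$$\rho(C;x_1,\tau_1;\ldots;x_n,\tau_n)$$
for its value. It equals $1$ if $n=0$. By (L3), adding an interior marking to $C$ does not change it.

\begin{proposition}
\label{th:product}
There are rational numbers $\rho_j(\tau)$ such that, for every free $C$ with attaching points $x_i$ mapping to $\Gamma_{j(i)}$,
$$\rho(C;x_1,\tau_1;\ldots;x_n,\tau_n)=\prod_{i=1}^n\rho_{j(i)}(\tau_i).$$
\end{proposition}

\beginproof Let $C$ and $C'$ be free, and glue them at interior points with the same image in $X\setminus D$. Both evaluation maps are smooth. So the glued map is a point of a stack $B$ as above, and the locus where the node persists is a smooth divisor along which the node is smoothed to first order. The universal curve over $B$ is therefore smooth at the node.

Suppose that attaching points and types are given on both $C$ and $C'$. Restrict $\rho\,[B_n]$ to the divisor above and apply the splitting axiom (L3). This gives
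\begin{equation}
\label{eq:split}
\rho(C\cup C';\ldots)=\rho(C;\ldots)\,\rho(C';\ldots).
\end{equation}

Now let $x_1,\ldots,x_n$ be attaching points of $C$. Let $x'$ be an attaching point of $C'$ which maps to the same component $\Gamma_j$ as $x_n$. As $C$ and $C'$ deform, the images of $x_n$ and $x'$ each fill a dense open subset of $\Gamma_j$. Since $\rho$ is locally constant, we may assume that these images agree. Glue $C$ to $C'$ by identifying $x_n$ with $x'$.

Let $H$ be the preimage of $\Gamma$ in a small neighborhood of the node in the universal curve. An equation of $\Gamma$ has nonzero derivative along $C$, so $H$ is a smooth connected hypersurface. The points of $H$ which are attaching points of their fibers form the complement $H^\circ$ of a closed analytic subset, so $H^\circ$ is connected. Together with the continuations of $x_1,\ldots,x_{n-1}$, they define a map $H^\circ\to B_n$. Thus $\rho$ is constant on $H^\circ$.

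Deform $C\cup C'$ so that the node persists but moves off $\Gamma$. The new fiber contains two points of $H^\circ$, one on the deformation of $C$ and one on the deformation of $C'$. Applying equation \ref{eq:split} to each gives
$$\rho(C;x_1,\tau_1;\ldots;x_n,\tau_n)=\rho(C;x_1,\tau_1;\ldots;x_{n-1},\tau_{n-1})\,\rho(C';x',\tau_n).$$
For $n=1$, this says that $\rho(C';x',\tau)$ depends only on $\Gamma_j$ and $\tau$. Call it $\rho_j(\tau)$, and put $\rho_j(\tau)=0$ if no free curve has an attaching point on $\Gamma_j$. The result follows by induction on $n$.\qed

The number $\rho_j(\tau)$ depends only on $\Gamma_j$, $\gamma$ and $I$, so we write it as $\rho_j(\gamma,I)$. It does not change when $J$ or the degree bound is enlarged, and it vanishes unless $\Gamma_j\subset\Gamma_I$.

\section{Derivation of the main result}
\label{sec:main}

We now prove Theorem \ref{th:main}. Introduce commuting variables $\epsilon_i$ with $\epsilon_i^2=0$, one for each point $P_i$, and write $\epsilon_I=\prod_{i\in I}\epsilon_i$. Put
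\begin{equation}
\label{eq:psi}
Z_j=1+\sum_{\gamma,I}\frac{\rho_j(\gamma,I)}{(D\cdot\gamma/r)!}\,q^\gamma\epsilon_I,
\qquad \Psi=\sum_j[\Gamma_j]\log Z_j.
\end{equation}
Only finitely many $\Gamma_j$ contribute to each coefficient. The coefficient of $q^\gamma\epsilon_I$ in $\Psi$ is determined by the points $P_i$, $i\in I$. Any two such collections of the same size are conjugate under an automorphism of $\bC$ over $\bk$, and these automorphisms act trivially on $N^1(X)$. So the coefficient is a class $\psi_{\gamma,h}$ depending only on $\gamma$ and $h=|I|$. With $y=\sum\epsilon_i$ we have $\sum_{|I|=h}\epsilon_I=y^h/h!$, so $\Psi$ has the form stated in the theorem.

Fix $g$, $\beta$ and $b$ with $w\ge3$. By Theorem \ref{th:structure}, a solution determines the following data:
\begin{enumerate}
\item the set $J\subset\{1,\ldots,e\}$ of points lying on tails;
\item a curve $C_0$ through the other points, counted by $N_{g-|J|}(\beta_0,b_0)$, where $b_0$ and $b$ differ only in their last entry;
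\item a distribution of the labels of the contact markings;
\item the points of $C_0$ at which tails are glued, and the types of these tails.
\end{enumerate}
Conversely, gluing tails according to such data gives a solution. The normalization of any curve counted by $\bN$ is itself a solution, with no tails. So Theorem \ref{th:structure} and Lemma \ref{th:smooth} apply to it. In particular these curves are finite in number and have the singularities claimed in Theorem \ref{th:main}.

By Lemma \ref{th:smooth}(3), the preimage of $\Gamma_J$ in $C_0$ consists of attaching points, and $\beta_0\cdot\Gamma_j$ of them map to $\Gamma_j$. Give $C_0$ its interior markings. Its point conditions are transverse on $B$, by Lemma \ref{th:smooth}(2). So the solutions with given data form an open and closed substack, whose reduction is that of the fiber of $U$ over a reduced point of $B_n$ cut out by these conditions. Its virtual degree is the value of $\rho$ there. By Proposition \ref{th:product}, this is the product of the numbers $\rho_j(\gamma,I)$ over the tails.

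Sum over the labels and divide by $b!$. This produces the factorials in equation \ref{eq:psi}. Each point of $C_0$ over $\Gamma_j$ carries either one tail or none, and so contributes a factor $Z_j$. Thus $C_0$ contributes to $R_g(\beta,b)$ the coefficient of $q^{\beta}\epsilon_J$ in
$$q^{\beta_0}\prod_jZ_j^{\beta_0\cdot\Gamma_j}=q^{\beta_0}\exp(\beta_0\cdot\Psi).$$
Summing over $C_0$ and over the subsets $J$ is multiplication of exponential generating functions in $y$. This gives the substitution in the theorem. If $A$ is ample, there are no tails and $\Psi=0$.\qed

\section{Enumerativity for plane curves}
\label{sec:plane}

Let $D\subset\bP^2$ be smooth of degree $\delta\ge3$, and let $L$ be a line. Then $A=(3-\delta(1-1/r))L$. Parts 1 and 2 of Theorem \ref{th:plane} follow from Theorem \ref{th:main}, with $Z=\exp(L\cdot\Psi)$.

The invariants $R_g(d,b)$ are independent of $D$, by deformation invariance. By \cite[Theorem 2]{MP}, they are effectively determined by the Gromov-Witten theories of $\bP^2$ and $D$ and the restriction map on cohomology. The first theory is known by localization and the second by \cite{OP}. So part 1 gives an algorithm for the enumerative numbers in every genus.

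\smallskip
\noindent{\bf Specified contacts.\ } In genus $0$, parts 1 and 2 extend to the numbers of \cite{Ca}, in which some contacts occur at specified general points of $D$. We include these contacts in computing $w$, and we impose $e$ points in all, some on $D$ and the rest in the plane. The series in part 2 becomes $Z(q,0)$.

To see this, let $a_v$ count points of both kinds. No component maps onto $D$, so each point lies on the image of a noncontracted component not contained in $D$. A generic point of $D$ imposes one condition on such a curve. Hence the bound in Lemma \ref{th:smooth}(2) still holds, and in the case of equality the curve is still defined over the field of its points and generic over that of the others. The proofs of Lemma \ref{th:inequality} and Theorem \ref{th:structure} then apply unchanged. Tails have $a_v=g_v=0$, so all the points lie on $C_0$. There they impose transverse conditions, by generic smoothness, and the count in section \ref{sec:main} is the same.

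\smallskip
\noindent{\bf Sextics.\ } Let $\delta=6$ and $r=2$, so that $w=b_1/2$. Let $\bN_n(q,y)$ and $\bR_n(q,y)$ be the coefficients of $x_1^n$ in $\bN$ and $\bR$. Both $2y^{-2}\bN_6$ and $2y^{-2}\bR_6$ have the form $q+O(q^2)$, the first term being the line through two points. So they are invertible under composition in $q$.

\begin{corollary}
\label{th:sextic}
For every smooth sextic and every even $n\ge6$,
$$\bN_n=\bR_n\circ(2y^{-2}\bR_6)^{-1}\circ(2y^{-2}\bN_6).$$
\end{corollary}

\beginproof We have $\bR_n=\bN_n\circ(qZ)$ for all such $n$. Solve for $qZ$ when $n=6$.\qed

\begin{proposition}
\label{th:first_terms}
For a general sextic, $Z=1+(324+60y+2y^2)q^2+O(q^3)$. For every smooth sextic, the coefficient of $q^2y^2$ in $Z$ is $2$, so that $\bN\ne\bR$.
\end{proposition}

\beginproof A dimension count shows that a general sextic admits no line with $\sum(m-1)b_m\ge3$ and no smooth conic having only even contacts. So there are no tails of degree $1$. A tail of degree $2$ with general root is a double cover of a line, branched at all the points of odd contact, and its genus $h$ is the number of points $P_i$ on the line. There are three possibilities: one of the $324$ bitangents ($h=0$), one of the $30$ tangent lines through a point ($h=1$), or the line through two points ($h=2$). In each case the cover is branched exactly at the transverse intersections with $D$. The root and each of the $h$ markings can be placed on either sheet. Dividing by the involution leaves $2^h$ tails with a given image of the root, up to labels.

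We check that each has multiplicity $1$. Glue such a tail $T$ to a free curve $C_0$ at an attaching point $x$, and impose the point conditions. The glued map is a logarithmic immersion with transverse branches at the node. So the tangent space to the stack of solutions consists of the sections of the logarithmic normal bundle which vanish at the interior markings. This bundle restricts to $\omega_T(x)$ on $T$, where such a section vanishes by Lemma \ref{th:tail_structure}(2). It then restricts to a section of the logarithmic normal bundle of $C_0$ vanishing at the markings, so it is zero. Thus the solution is a reduced point.

The coefficient of $q^2$ is therefore $324+30\cdot2y+4y^2/2$. For an arbitrary smooth sextic, tails of degree $1$ contain none of the $P_i$. So only the last type of cover contributes to $q^2y^2$.\qed

For example, consider rational cubics through two points with six tangencies to a general sextic. The relative invariant exceeds their number by $324$.

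\smallskip
\noindent{\bf Dependence on $D$.\ } It remains to prove part 3 of Theorem \ref{th:plane}. If $\delta(1-1/r)\ge3$, then $\delta$ is a sum of $\delta-3$ positive integers, each at most $r$. Let $m_1,\ldots,m_n$ be the summands greater than $1$, so that $\sum(m_i-1)=3$. Choose a smooth $D_0$ of degree $\delta$ and a line $L_0$ meeting it with exactly these multiplicities. We count conics through $P_1$ and $P_2$ which have contacts of orders $m_1,\ldots,m_n$ and are otherwise transverse. This problem has $w=3$.

Let $W$ parametrize tuples $(Q,p_1,\ldots,p_n,D)$. Here $Q$ is a reduced conic through $P_1$ and $P_2$, the $p_i$ are distinct smooth points of $Q$, and $D\in|\sO(\delta)|$ has an equation vanishing on $Q$ to order at least $m_i$ at $p_i$. Since $\sum m_i\le\delta$, these are $n+3$ independent linear conditions on $D$. So $W$ is a projective bundle over an irreducible variety of dimension $n+3$. Thus $W$ is irreducible, of the same dimension as $|\sO(\delta)|$.

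Lemma \ref{th:smooth}(1) and (2) show that the fiber of $W$ over $D_0$ contains only finitely many smooth conics. They also show that only finitely many lines meet $D_0$ in at most $\delta-3$ points. So the point of this fiber given by $Q=L_0\cup\overline{P_1P_2}$ is isolated, as are the points given by smooth conics. The map $W\to|\sO(\delta)|$ is open at each isolated point of a fiber. All these points therefore deform to distinct points over a nearby generic $D$.

Over a generic $D$, every conic in the fiber is smooth, because $W$ is irreducible. It has exactly the required contacts, because by Lemma \ref{th:smooth} a conic with further tangency could not pass through two generic points. So the count for $D$ is strictly larger than the count for $D_0$.\qed

\end{document}
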